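\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title[Self-linking and symplectic discs]{Self-linking numbers and
symplectic discs in star-shaped domains in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Hainz and Hamenst\"adt.
The formula $\lk(\gamma)=2\tan(f)-1$ for a transverse knot $\gamma$ spanned
by an immersed symplectic disc $f$ is read off from one explicit push-off of
the disc. A Reeb orbit of Maslov index $3$ on the boundary of a strictly
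convex body is shown to bound an embedded symplectic disc by computing the
area of one closed curve. The second argument needs no pinching of the
curvature.
\end{abstract}

\maketitle

\section{Introduction}

Identify $\R^4=\C^2$ with the quaternions $\C\oplus\C j$, oriented by the basis
$1,i,j,k$, and let $i$ and $j$ act by left multiplication. The standard
\emph{symplectic form} is $\omega(a,b)=\langle ia,b\rangle$. It has the
primitive $\lambda_p=\frac12\omega(p,\cdot)$. Let $C\subset\R^4$ be a compact
\emph{star-shaped} domain, so that its smooth boundary $\Sigma$ meets each ray
from the origin once and transversely. Then $\lambda$ restricts to a
\emph{contact form} on $\Sigma$, with kernel $\xi$. A knot $\gamma\subset\Sigma$
is \emph{transverse} if $\lambda(\gamma')$ has no zeros. Its
\emph{self-linking number} $\lk(\gamma)$ is its linking number with a copy
pushed along a nowhere vanishing section of $\xi\to\Sigma$.

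Let $D\subset\C$ be the closed unit disc. An \emph{immersed symplectic disc}
bounded by $\gamma$ is a smooth map $f:D\to C$ with $\omega(f_x,f_y)>0$ which
sends $\partial D=f^{-1}(\gamma)$ diffeomorphically onto $\gamma$. It need not
be transverse to $\Sigma$. The \emph{tangential index} $\tan(f)$ is the signed
number of unordered pairs $z\ne w$ with $f(z)=f(w)$. If these double points are
not transverse, they are counted after a small generic perturbation. The
perturbed disc is still symplectic, so we always assume that they are
transverse.

The following statement contains both Theorem~1 of Hainz and Hamenst\"adt
\cite{HH}, where $C$ is the unit ball, and their corollary, where $\gamma$ is a
Reeb orbit.

\begin{theorem}\label{thm1}
If a transverse knot $\gamma$ on the boundary of a star-shaped domain $C$ bounds
an immersed symplectic disc $f:D\to C$, then $\lk(\gamma)=2\tan(f)-1$.
\end{theorem}

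The proof in \cite{HH} uses surgery and the homology of a Grassmannian. The
usual shorter route is the relative adjunction formula, see
\cite[Section~2]{EG}, \cite[Section~3.3]{Hu} or \cite[Section~2]{HR}. There one
puts the surface in good position at the boundary, splits the ambient tangent
bundle into a tangent and a normal part, adds relative Chern numbers, and
converts the normal Chern number into an intersection number with a push-off.
We keep only the count of intersections with a push-off, which goes back to
Whitney. In polar coordinates on $D$, our push-off is
\[
 f+\varepsilon jf_\theta .
\]
Apart from two points for each double point, it meets $f$ only at the centre of
the disc, with sign $-1$. No characteristic classes are needed, and the disc is
not deformed. The use of $j$ to frame $\xi$ is classical (see \cite{Be} and
\cite[Section~5]{BB}), and in \cite[Section~2]{HH} it is also applied to tangent
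vectors of the disc.

Now let $C$ be \emph{strictly convex}, which as in \cite{HWZ} means that the
principal curvatures of $\Sigma$ are positive. (A remark at the end covers the
weaker meaning of the term.) A periodic orbit of the \emph{Reeb flow} of
$\lambda$, traversed once, is a transverse knot. It has a \emph{Maslov index},
or Conley--Zehnder index, which is at least $3$ \cite{HWZ}.

\begin{theorem}\label{thm2}
On the boundary of a strictly convex body $C\subset\R^4$, every periodic Reeb
orbit $\gamma$ of Maslov index $3$ bounds an embedded symplectic disc in $C$.
Hence $\lk(\gamma)=-1$.
\end{theorem}

Theorem~2 of \cite{HH} is this statement under the additional hypothesis
$a\le b+c$ on the principal curvatures $a\ge b\ge c$. Abbondandolo, Edtmair and
Kang \cite{AEK} removed the hypothesis for orbits of minimal action, using Floer
homology and holomorphic planes. They also proved that those orbits are
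unknotted, a question which we do not treat. Chaidez and Tanny \cite{CT} gave a
simpler proof of that result for centrally symmetric bodies.

As in \cite{HH}, we fill $\gamma$ with chords. There, a curvature estimate and
Milnor's theorem on total curvature serve to select disjoint chords. We show
that no selection is necessary, because two intersecting chords would
contradict the second variation inequality of Clarke and Ekeland \cite{Cl,Ek}.
The test curve is obtained by rescaling arcs of $\gamma$. Related manipulations
of the velocity of an action minimizer occur in the work of Haim-Kislev
\cite{HK}.

Theorem~\ref{thm1} is proved in Section~2 and Theorem~\ref{thm2} in Section~3.
No result of \cite{HH} is used.

\section{Self-intersection of symplectic discs}

This section rests on one determinant.

\begin{lemma}\label{det}
If $\omega(a,b)\neq0$ then $\det(a,b,ja,jb)<0$. In particular, $E\cap jE=0$ for
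every symplectic plane $E$.
\end{lemma}

\begin{proof}
Right multiplication by a nonzero quaternion commutes with $i$ and $j$,
preserves the orientation and rescales $\omega$. So we may take $a=1$. For
$b=b_0+b_1i+b_2j+b_3k$ the determinant is then $-b_1^2-b_3^2$, and
$b_1=\omega(1,b)\ne0$.
\end{proof}

We also use the standard fact that the linking number of two disjoint loops on
the boundary of a four-ball is the intersection number of any two discs which
they bound in the ball \cite[Section~4.5]{GS}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Write $\gamma(\theta)=f(e^{i\theta})$. By Stokes' theorem
$\int_\gamma\lambda>0$, so $\omega(\gamma,\gamma')>0$ everywhere. Extend $f$ to
$\C$ by the symplectic cone
\[
 f(re^{i\theta})=r\gamma(\theta)\qquad(r\ge1).
\]
This creates no double points. Along $\partial D$ the two one-sided
differentials of $f$ agree on $\partial_\theta$, so their convex combinations
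are all symplectic. We count the images of all these combinations as tangent
planes. Put
\[
 g=f+\varepsilon jf_\theta,\qquad f_\theta=xf_y-yf_x,
\]
with $\varepsilon>0$ small. We compute the intersection number $f\cdot g$ in two
ways.

Outside $D$, the maps $f$ and $g$ are the cones over $\gamma$ and
$\gamma+\varepsilon j\gamma'$. By Lemma~\ref{det}, the vector
$j((1-s)\gamma'+s\gamma)$, $0\le s\le1$, never lies in the span of $\gamma$ and
$\gamma'$. Radial projection to $\Sigma$ therefore turns these vectors into a
homotopy of framings of $\gamma$. The framing for $s=1$ comes from the vector
field $p\mapsto jp$. This field projects to a nowhere vanishing section of
$\xi$, because $\lambda_p(p)=\lambda_p(jp)=0$. So the two cones are disjoint,
and they cut the boundary of a large dilate of $C$ in loops with linking number
$\lk(\gamma)$. Thus $f\cdot g=\lk(\gamma)$.

On the other hand, $f\cdot g$ counts the solutions $(z,w)$ of
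\begin{equation}\label{meet}
 f(z)-f(w)=\varepsilon jf_\theta(w).
\end{equation}
Since the cones are disjoint, $z$ or $w$ lies in $D$. Hence the solutions stay
bounded as $\varepsilon\to0$, and they accumulate only at pairs with
$f(z)=f(w)$. A double point gives two such pairs. By transversality, near each
of them there is exactly one solution, with the sign of the double point. These
solutions contribute $2\tan(f)$.

Near the diagonal, the only solution is $(0,0)$. For suppose that other
solutions converge to $(z_0,z_0)$ as $\varepsilon\to0$. They have $w\ne0$, as
$f$ is injective near $0$, so both sides of \eqref{meet} are nonzero. Divide by
their length and pass to a subsequence. Since
$f(z)-f(w)=\int_0^1df_{w+t(z-w)}(z-w)\,dt$, the left side converges to a unit
vector in a tangent plane $E$ at $z_0$. The direction of $f_\theta(w)$ converges
to a vector in $E$ as well, so the right side converges to a vector in $jE$.
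This contradicts Lemma~\ref{det}.

Finally, at the origin $g_x=f_x+\varepsilon jf_y$ and
$g_y=f_y-\varepsilon jf_x$, so
\[
 \det(f_x,f_y,g_x,g_y)=\varepsilon^2\det(f_x,f_y,jf_x,jf_y)<0 .
\]
The solution $(0,0)$ contributes $-1$, and $\lk(\gamma)=f\cdot g=2\tan(f)-1$.
\end{proof}

\section{Boundaries of compact convex bodies}

In this section $C$ is strictly convex. Let $H$ be the function which is
positively homogeneous of degree two and equals $1$ on $\Sigma$. The Reeb field
is $X=i\nabla H$. Fix an orbit $\gamma$ of period $T$. The Hessian $S(t)$ of $H$
at $\gamma(t)$ is positive definite, and $\gamma''=iS\gamma'$. Strict convexity
gives
\begin{equation}\label{convex}
 \omega(\gamma(t)-q,\gamma'(t))=\langle\gamma(t)-q,\nabla H(\gamma(t))\rangle>0
 \qquad(q\in C,\ q\ne\gamma(t)).
\end{equation}
For a closed curve $u:[0,T]\to\R^4$ put $A(u)=\int_0^T\omega(u,u')\,dt$, which
is twice its symplectic area. The bilinear form $\int\omega(u_1,u_2')$ is
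symmetric on closed curves.

We use the Robbin--Salamon index $\mu_{RS}$ of paths $\Psi$ of symplectic
matrices \cite{RS}. It is invariant under conjugation and under homotopies with
fixed ends, additive under direct sums, and zero on constant paths. If for each
$\tau$ the \emph{crossing form} $v\mapsto\omega(v,\Psi'(\tau)v)$ is positive
definite on $\ker(\Psi(\tau)-I)$, then $\mu_{RS}(\Psi)$ is the sum of the
dimensions of these kernels, the two ends having weight $\frac12$.

Let $\Phi:[0,T]\to SL(2,\R)$ be the linearized Reeb flow along $\gamma$ in a
global symplectic frame of $\xi$, and let $\nu=\dim\ker(\Phi(T)-I)$. The Maslov
index is
\[
 \mu(\gamma)=\mu_{RS}(\Phi)-\nu/2 .
\]
For $\nu=0$ this is the usual Conley--Zehnder index. In \cite{HH} orbits with
$\nu>0$ are given an even index, so every orbit of index $3$ in the sense of
\cite{HH} has $\nu=0$ and $\mu(\gamma)=3$.

The first lemma is the known fact that such an orbit has Ekeland index zero
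(compare \cite{Ek,LZ}). We include a proof.

\begin{lemma}\label{index}
Suppose that $\mu(\gamma)=3$. If $u$ is a closed curve and $u'=iS^{1/2}h$ with
$h\in L^2$, then $A(u)\le\|h\|_{L^2}^2$.
\end{lemma}

\begin{proof}
For $0\le\tau\le1$ let $R_\tau(t)$ be the fundamental solution of
$u'=\tau iSu$. The linearized flow $R_1$ of $X$ preserves $\xi$, the radial field
$p$ and $X$. So it equals $I\oplus\Phi$ in a symplectic frame of $\R^4$ defined
on all of $\Sigma$. As $\Sigma$ is simply connected,
$\mu_{RS}(R_1)=\mu_{RS}(\Phi)$.

The path $R_1$ is homotopic with fixed ends to $\tau\mapsto R_\tau(T)$. For
$u=R_\tau(t)v$ we have
$\frac{d}{dt}\omega(u,\partial_\tau u)=\langle Su,u\rangle$, so the crossing
forms of the latter path are $\int_0^T\langle Su,u\rangle\,dt>0$. Its kernels at
$\tau=0$ and $\tau=1$ have dimensions $4$ and $2+\nu$. Therefore
\[
 \mu(\gamma)=3+\sum_{0<\tau<1}\dim\ker(R_\tau(T)-I),
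\]
and $u'=\tau iSu$ has no nonzero $T$-periodic solution for $0<\tau<1$.

The functions $h$ which give closed curves $u$ form the orthogonal complement of
$\{S^{1/2}c: c\in\R^4\}$ in $L^2$. On this space
$A(u)=\int\langle S^{1/2}u,h\rangle$ is a compact quadratic form in $h$. If the
lemma fails, this form has an eigenvector $h$ with eigenvalue $\sigma>1$, which
means that $\sigma h=S^{1/2}(u+c)$ for a constant $c$. Then $u+c$ is a nonzero
periodic solution for $\tau=1/\sigma$, a contradiction.
\end{proof}

\begin{corollary}\label{area}
Suppose that $\mu(\gamma)=3$. If $\zeta$ is a closed curve and
$\zeta'=\psi\gamma'$ for a step function $\psi$ of mean zero, then
$A(\zeta)\le0$.
\end{corollary}

\begin{proof}
Let $\phi$ be a primitive of $\psi$; it is periodic. The closed curve
$u=\phi\gamma'-\zeta$ satisfies $u'=\phi\gamma''=iS^{1/2}h$ with
$h=\phi S^{1/2}\gamma'$, and
\[
 \|h\|_{L^2}^2=\int\phi^2\omega(\gamma',\gamma'')=A(\phi\gamma').
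\]
Since $\omega(\phi\gamma',\zeta')=0$, we have
$A(u)=A(\phi\gamma')+A(\zeta)$. Now apply Lemma~\ref{index}.
\end{proof}

The next lemma takes the place of the curvature estimates in \cite{HH}.

\begin{lemma}\label{chords}
Suppose that $\mu(\gamma)=3$. Let $t_1<t_2<t_3<t_4<t_5=t_1+T$ and
$p_m=\gamma(t_m)$. Then the chords $[p_2,p_3]$ and $[p_4,p_1]$ are disjoint.
\end{lemma}

\begin{proof}
Suppose that they meet at $q$. By strict convexity, $q$ is an interior point of
$C$. Put $q_m=p_m-q$. Then $q_2,q_3$ are multiples of $p_3-p_2$, and $q_4,q_1$
are multiples of $p_1-p_4$. Hence for any real numbers $\psi_1,\psi_3$ there are
unique $\psi_2,\psi_4$, depending linearly on them, with
\[
 \psi_2(p_3-p_2)=\psi_3q_3-\psi_1q_2,\qquad
 \psi_4(p_1-p_4)=\psi_1q_1-\psi_3q_4 .
\]
Let $\psi=\psi_m$ on $(t_m,t_{m+1})$. Choose $(\psi_1,\psi_3)\ne(0,0)$ so that
$\psi$ has mean zero, which is a single linear condition.

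The curve $\zeta$ with $\zeta'=\psi\gamma'$ starting at $\psi_1q_1$ passes
through $\psi_1q_2$, $\psi_3q_3$, $\psi_3q_4$ and returns to $\psi_1q_1$. On
$[t_m,t_{m+1}]$ it equals $\psi_m(\gamma-q)+c_m$, where $c_1=c_3=0$,
$c_2=(\psi_1-\psi_2)q_2$ and $c_4=(\psi_3-\psi_4)q_4$. Each $c_m$ is a multiple
of $p_{m+1}-p_m$, so it contributes nothing to $A(\zeta)$. By \eqref{convex},
\[
 A(\zeta)=\sum_{m=1}^4\psi_m^2\int_{t_m}^{t_{m+1}}\omega(\gamma-q,\gamma')\,dt>0 .
\]
This contradicts Corollary~\ref{area}.
\end{proof}

It remains to assemble chords into a disc. The following is an explicit form of
the linear filling of \cite{HH}. Put $c(\theta)=\gamma(T\theta/2\pi)$ and
\[
 a(\cos\theta)=\frac{c(\theta)+c(-\theta)}2,\qquad
 b(\cos\theta)=\frac{c(\theta)-c(-\theta)}{2\sin\theta}.
\]
The right sides are smooth, even and $2\pi$-periodic. A smooth even function of
$t$ is a smooth function of $t^2$ \cite{Wh}, so $a$ and $b$ are smooth on
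$[-1,1]$. Together with Theorem~\ref{thm1}, the next proposition proves
Theorem~\ref{thm2}.

\begin{proposition}\label{disc}
If $\mu(\gamma)=3$, then $f(x+iy)=a(x)+yb(x)$ is an embedded symplectic disc in
$C$ bounded by $\gamma$.
\end{proposition}

\begin{proof}
We have $f(e^{i\theta})=c(\theta)$. For $0<\theta<\pi$, the map $f$ sends the
vertical segment $[e^{-i\theta},e^{i\theta}]$ bijectively onto the chord
$[c(-\theta),c(\theta)]$, whose interior misses $\Sigma$. By Lemma~\ref{chords}
these chords are pairwise disjoint, so $f$ is injective.

The function $\omega(f_x,f_y)$ is affine in $y$, so it suffices to check its
sign on $\partial D$. There $c'=-\sin\theta\,f_x+\cos\theta\,f_y$ and $f_y=b$,
whence
\[
 \omega(f_x,f_y)=\frac{\omega(c(\theta)-c(-\theta),c'(\theta))}{2\sin^2\theta}.
\]
For $\sin\theta\ne0$ this is positive by \eqref{convex}. At $\theta=0,\pi$,
Taylor's formula gives the value $\omega(c',c'')$, a positive multiple of
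$\langle S\gamma',\gamma'\rangle>0$.
\end{proof}

\begin{remark}
Suppose that strict convexity is taken to mean only that $\Sigma$ contains no
segment, so that $S\ge0$. The proof still applies to orbits of index $3$ in the
sense of \cite{HH}, that is, with $\nu=0$. Definiteness of $S$ was used twice.

First, the crossing forms remain positive. If $Su\equiv0$, then $u$ is constant,
so it is a periodic solution for $\tau=1$. As $\nu=0$, we get
$u=\alpha\gamma+\beta\gamma'$ with constants $\alpha,\beta$. Integrating
$2\alpha=\omega(u,\gamma')$ over a period gives $\alpha=0$, and integrating
$u=\beta\gamma'$ then gives $u=0$.

Second, $\langle S\gamma',\gamma'\rangle$ vanishes only where $\gamma''=0$, which
is a closed nowhere dense set of times. After a shift of time, this set contains
neither $0$ nor $T/2$, as required in Proposition~\ref{disc}.
\end{remark}

\end{document}
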